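\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corox}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[Toric Fano varieties without small contractions]{Cohomological rigidity of toric Fano varieties without small contractions}
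\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $c_1$-cohomological rigidity conjecture of Cho, Lee, Masuda and Park for smooth toric Fano varieties having no small contraction, in every dimension and for every Picard number. We first show that the integral cohomology ring and one ample class determine the nef cone of such a variety. We then recover its volume function, and from it the fan. For varieties with small contractions the conjecture remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with recovering a toric Fano variety from its cohomology ring. By a toric Fano variety we mean a smooth complex projective toric variety whose anticanonical class is ample.

M. Masuda and D. Y. Suh asked in \cite{MS08} whether the integral cohomology ring of a smooth complete toric variety determines its topology. X. Fu, T. Gong, S. O. Ivanov and Y. Li have recently shown in \cite{FGIL26} that it does not even determine the homotopy type. In the Fano case, however, Y. Cho, E. Lee, M. Masuda and S. Park predict that the ring and the first Chern class determine the variety itself.

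\begin{conj}[{\cite[Conjecture 1.4]{CLMP1}}]\label{conj}
Let $X$ and $Y$ be toric Fano varieties. If there is a graded ring isomorphism $\h^*(X,\Z)\to \h^*(Y,\Z)$ sending $c_1(X)$ to $c_1(Y)$, then $X$ and $Y$ are isomorphic.
\end{conj}

This is known as the $c_1$-cohomological rigidity conjecture. It has been verified for several classes of varieties whose fans can be listed or written down explicitly.

\begin{theo}[\cite{CLMP1}, \cite{CLMP2}, {\cite[Theorem 1.2]{HKM22}}]\label{thm:known}
Conjecture \ref{conj} holds within each of the following classes of $n$-dimensional toric Fano varieties:
\begin{enumerate}
\item Bott manifolds, that is, towers of split $\PP^1$-bundles;
\item varieties of Picard number two;
\item varieties with $n\leq 4$, or of Picard number at least $2n-2$.
\end{enumerate}
\end{theo}

See \cite{HT26} for related work on towers of projective bundles. For arbitrary toric Fano varieties, the closest result is a theorem of Y. Cho, in which the first Chern class is replaced by the total Chern class.

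\begin{theo}[{\cite[Theorem B]{Cho26}}]\label{thm:cho}
Let $X$ and $Y$ be toric Fano varieties and let $\Phi:\h^*(X,\Z)\to \h^*(Y,\Z)$ be a graded ring isomorphism. Then $\Phi$ is induced by a toric isomorphism if and only if it preserves the total Chern class, if and only if it preserves the Todd class.
\end{theo}

Cho's proof counts sections of line bundles by the Riemann--Roch theorem, and so it needs the whole Todd class. We use Mori theory instead, and only count sections asymptotically. Recall that an extremal contraction is \emph{small} if it is birational and contracts no divisor. Our results concern the varieties satisfying the following condition:

\vspace{2mm}
\begin{itemize}
\item[$(\dag)$] $X$ is a smooth projective toric variety with no small extremal contraction, and every extremal ray whose contraction is divisorial with one-dimensional fibers is $K_X$-negative.
\end{itemize}
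\vspace{2mm}

For a toric Fano variety the second half of $(\dag)$ is automatic.

In \S\ref{section:rays} we describe the trace left by an extremal ray on the intersection form. For most rays this trace contradicts the Hodge index theorem, which makes the corresponding wall of the nef cone visible in cohomology. Detecting walls by the failure of Lefschetz-type properties is an idea of J. A. Wi\'sniewski \cite{Wis98}. It does not apply to blow-ups along subvarieties of codimension two, which cannot be detected with real coefficients even on surfaces. We treat them in \S\ref{section:fibers} by an integrality argument, and obtain the following result.

\begin{thmx}\label{thm:nef}
Let $X$ and $Y$ be varieties satisfying $(\dag)$, and let $\Phi:\h^*(X,\Z)\to \h^*(Y,\Z)$ be a graded ring isomorphism that sends some ample class to an ample class. Then $\Phi(\Nef(X))=\Nef(Y)$. Moreover, the induced bijection between extremal rays matches divisorial rays with divisorial rays, and $\Phi$ sends the class of each exceptional divisor to a positive multiple of the class of the corresponding one.
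\end{thmx}

In \S\ref{section:volume} we show that these data determine the volume function of the variety. The poles of its Laplace transform are the classes of the invariant prime divisors, and this gives our main theorem.

\begin{thmx}\label{thm:main}
Let $X$ and $Y$ be varieties satisfying $(\dag)$, and let $\Phi:\h^*(X,\Z)\to \h^*(Y,\Z)$ be a graded ring isomorphism that sends some ample class to an ample class. Then there is a toric isomorphism $f:Y\to X$ such that $\Phi=f^*$.
\end{thmx}

\begin{corox}\label{cor:conj}
Let $X$ and $Y$ be toric Fano varieties without small contractions. Then every graded ring isomorphism $\h^*(X,\Z)\to \h^*(Y,\Z)$ sending $c_1(X)$ to $c_1(Y)$ is induced by a toric isomorphism. In particular, Conjecture \ref{conj} holds for $X$ and $Y$.
\end{corox}

No classification is used, and there is no restriction on the dimension, on the Picard number or on the Fano index. Fano Bott manifolds and toric Fano threefolds have no small contraction, so these cases of Theorem \ref{thm:known} are recovered. Within the class considered, the hypothesis of Theorem \ref{thm:cho} on the higher Chern classes becomes a consequence of the hypothesis on $c_1$.

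We do not prove Conjecture \ref{conj} in general: neither variety is allowed to have a small contraction. In \S\ref{section:examples} we give a family covered by Corollary \ref{cor:conj} but not by Theorem \ref{thm:known}, and we show that neither half of $(\dag)$ can be removed from Theorem \ref{thm:main}.

\section{Notation and background}\label{section:notation}

We work over $\mathbb{C}$, and refer to \cite{CLS} for toric varieties and to \cite{KM98} for birational geometry. Our statements are trivial for curves, so we assume $n\geq 2$.

Let $X$ be a smooth projective toric variety of dimension $n$, with character lattice $M$. We write $v_1,\ldots,v_m$ for the primitive generators of the rays of its fan, and $D_1,\ldots,D_m$ both for the invariant prime divisors and for their classes in $\Pic(X)=\h^2(X,\Z)$. There is an exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow M\longrightarrow \Z^m\longrightarrow \Pic(X)\longrightarrow 0,
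\end{equation}
where the maps are $u\mapsto(\langle u,v_i\rangle)_i$ and $(d_i)_i\mapsto\sum d_iD_i$. The ring $\h^*(X,\Z)$ is generated by the $D_i$. A product $\prod_{i\in I}D_i$ is non-zero if and only if $\{v_i\}_{i\in I}$ generates a cone of the fan, in which case we say that $I$ \emph{spans a cone}.

We put $\N^1(X)=\Pic(X)\otimes\R$ and denote its dual by $\N_1(X)$. A class $\beta\in\N_1(X)$ is determined by the numbers $D_i\cdot\beta$, which satisfy $\sum(D_i\cdot\beta)v_i=0$. It is \emph{integral} if all of them are integers. The Mori cone $\NE(X)\subseteq\N_1(X)$ and the nef cone $\Nef(X)\subseteq\N^1(X)$ are dual rational polyhedral cones. Every face $F$ of $\NE(X)$ has a contraction $\varphi:X\to Z$ onto a projective toric variety, and $\varphi^*\N^1(Z)=F^\perp$. A nef class $A$ with $\NE(X)\cap A^\perp=F$ is the pull-back of an ample class on $Z$.

A \emph{primitive collection} \cite{Bat91} is a minimal set $P$ of indices that does not span a cone. The vector $\sum_{i\in P}v_i$ lies in the relative interior of a unique cone. This gives the \emph{primitive relation}
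\begin{equation}\label{eq:relation}
\sum_{i\in P}v_i=\sum_{j\in Q}a_jv_j,\qquad a_j\in\Z_{>0},
\end{equ-removed}
\end{equation}
and hence an integral class in $\N_1(X)$.

\begin{theo}[{\cite[\S2]{Re83}, \cite[\S\S1--2]{Cas03}}]\label{thm:reid}
Let $R\subseteq\NE(X)$ be an extremal ray and let $\beta$ be its primitive integral generator. Then $\beta$ is the class of a primitive relation \eqref{eq:relation}, with $P\cap Q=\emptyset$. Moreover:
\begin{enumerate}
\item for every $i\in P$, the set $(P\setminus\{i\})\cup Q$ spans a cone;
\item the curves of $R$ sweep out $\bigcap_{j\in Q}D_j$. On this locus the contraction of $R$ is a $\PP^{|P|-1}$-bundle over its image, and $\beta$ is the class of a line in a fiber.
\end{enumerate}
\end{theo}

We call such a $\beta$ an \emph{extremal class} and denote its primitive collection by $P(\beta)$. It is of fiber type, divisorial or small according as $|Q|=0$, $|Q|=1$ or $|Q|\geq2$. For every extremal class $\beta$ and every $i$,
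\begin{equation}\label{eq:leq1}
D_i\cdot\beta\leq1,\qquad\text{with equality if and only if } i\in P(\beta).
\end{equation}
If $\beta$ is not small, then $D_i\cdot\beta<0$ only when $D_i$ is the exceptional divisor of $\beta$. If $\beta$ is divisorial with exceptional divisor $E$ and $|P(\beta)|=2$, then $-K_X\cdot\beta=2+E\cdot\beta$. So the second half of $(\dag)$ says that $E\cdot\beta=-1$ for every such class.

To an invariant $\R$-divisor $D=\sum d_iD_i$ we attach the polytope
\[
\Pi_D=\{u\in M_\R\;|\;\langle u,v_i\rangle\geq-d_i\text{ for all }i\},
\]
and we denote by $\vol_X(D)$ its lattice volume multiplied by $n!$. This number depends only on the class of $D$. If $D$ is nef, then $\vol_X(D)=D^n$ and $d_i=-\min_{\Pi_D}\langle\,\cdot\,,v_i\rangle$ for all $i$. Furthermore, for every $I$ spanning a cone, a nef $D$ is equivalent to an effective invariant $\R$-divisor that involves no $D_i$ with $i\in I$.

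\begin{lemm}\label{lem:noncone}
Let $\beta\in\N_1(X)$ be a non-zero class such that $\beta^\perp$ contains an ample class. Then neither $\{i\;|\;D_i\cdot\beta>0\}$ nor $\{i\;|\;D_i\cdot\beta<0\}$ spans a cone.
\end{lemm}

\begin{proof}
If the second set spans a cone, the last property recalled above shows that every nef class is non-negative on $\beta$. Then $\beta\in\NE(X)\setminus\{0\}$, and every ample class is positive on $\beta$, contrary to the hypothesis. For the first set, replace $\beta$ by $-\beta$.
\end{proof}

We need two classical theorems. The first is the Hodge index theorem, for possibly singular varieties; see \cite[Theorem 9.6.3]{Kle05} for the strictness of the inequality.

\begin{theo}\label{thm:hodge}
Let $Z$ be a projective variety of dimension $z\geq2$, let $A$ be an ample class and let $H\in\N^1(Z)$ be non-zero, both classes being rational. If $H\cdot A^{z-1}=0$, then $H^2\cdot A^{z-2}<0$.
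\end{theo}

In particular, a rational nef class of degree zero with respect to an ample class is numerically trivial. The second is the Lefschetz theorem for quasi-projective varieties.

\begin{theo}[{\cite[Part II, \S1.2]{GM88}}]\label{thm:lefschetz}
Let $U\subseteq\PP^N$ be a smooth connected quasi-projective variety of dimension $n\geq3$, and let $S$ be its intersection with a general linear subspace of codimension $n-2$. Then the pair $(U,S)$ is $2$-connected. In particular, $\h^2(U,\Q)\to\h^2(S,\Q)$ is injective.
\end{theo}

\section{Extremal rays and the intersection form}\label{section:rays}

In this section we express the type of an extremal ray, and its exceptional divisor, in terms of the cup product and of the hyperplane orthogonal to the ray.

\begin{lemm}\label{lem:trace}
Let $X$ be a smooth projective toric variety of dimension $n$ and let $\beta$ be an extremal class.
\begin{enumerate}
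\item The class $\beta$ is of fiber type if and only if $\kappa^n=0$ for all $\kappa\in\beta^\perp$.
\item If $\beta$ is divisorial with exceptional divisor $E$, then
\[
\{D\in\N^1(X)\;|\;D\cdot\kappa^{n-1}=0\text{ for all }\kappa\in\beta^\perp\}=\R E.
\]
\item If moreover $|P(\beta)|\geq3$, then $E^2\cdot\kappa^{n-2}=0$ for all $\kappa\in\beta^\perp$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\varphi:X\to Z$ be the contraction of $\beta$, so that $\beta^\perp=\varphi^*\N^1(Z)$. Assertion (1) follows at once. In the divisorial case we have $\dim\varphi(E)=n-|P(\beta)|$. This gives (3), and shows that $E$ belongs to the subspace in (2).

That subspace is defined over $\Q$. Let $D$ be a rational element of it. Since $E\cdot\beta\neq0$, we may subtract a multiple of $E$ and assume that $D\in\beta^\perp$. Let $A$ be the pull-back of an ample divisor on $Z$. Then $D\cdot(A+tD)^{n-1}=0$ for all $t$, so $D\cdot A^{n-1}=D^2\cdot A^{n-2}=0$. Theorem \ref{thm:hodge} on $Z$ gives $D=0$.
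\end{proof}

The identities in (1) and (3) prevent $\beta^\perp$ from containing an ample class on any projective manifold with the same cohomology ring. For a divisorial ray with $|P(\beta)|=2$ we only have (2), together with the equality $E\cdot\beta=-1$ provided by $(\dag)$. We give a name to this situation.

\begin{defi}\label{def:blowdown}
A \emph{numerical blow-down} on a smooth projective toric variety $Y$ of dimension $n$ is a pair $(E,\beta)$, with $E\in\Pic(Y)$ and $\beta\in\N_1(Y)$ integral, such that
\[
E\cdot\beta=-1\qquad\text{and}\qquad E\cdot\kappa^{n-1}=0\quad\text{for all }\kappa\in\beta^\perp.
\]
Neither $E$ nor $\beta$ is assumed to be effective.
\end{defi}

By polarization, a numerical blow-down satisfies
\begin{equation}\label{eq:polar}
E\cdot\kappa_1\cdots\kappa_{n-1}=0\qquad\text{for all }\kappa_1,\ldots,\kappa_{n-1}\in\beta^\perp.
\end{equation}
Since $D+(D\cdot\beta)E\in\beta^\perp$ for every $D\in\N^1(Y)$, it follows that
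\begin{equation}\label{eq:dual}
E\cdot D\cdot A^{n-2}=-(E^2\cdot A^{n-2})\,(D\cdot\beta)\qquad\text{for all }A\in\beta^\perp.
\end{equation}

\section{The case of one-dimensional fibers}\label{section:fibers}

The goal of this section is the following result, which is the main step of the paper.

\begin{prop}\label{prop:key}
Let $Y$ be a variety satisfying $(\dag)$ and let $(E,\beta)$ be a numerical blow-down on $Y$. Then $\beta^\perp$ contains no ample class.
\end{prop}

We argue by contradiction, and fix the following notation until the proposition is proved. The hyperplane $\beta^\perp$ is rational, so we may suppose that it contains an ample divisor $L$. Then $E\neq0$ and $E\cdot L^{n-1}=0$. In particular,
\begin{equation}\label{eq:noteffective}
\text{neither $E$ nor $-E$ is nef, or the class of an effective $\R$-divisor.}
\end{equation}
The cone
\[
G=\Nef(Y)\cap\beta^\perp
\]
is a pointed rational polyhedral cone of full dimension in $\beta^\perp$. Let $\Gamma$ be a facet of $G$; when $G$ is a half-line, this means $\Gamma=\{0\}$. Put $F_\Gamma=\NE(Y)\cap\Gamma^\perp$. If $A$ is a rational class in the relative interior of $\Gamma$, then $F_\Gamma=\NE(Y)\cap A^\perp$. So $F_\Gamma$ is a face of $\NE(Y)$, and $A$ is the pull-back of an ample class by its contraction. Since $A$ lies on the boundary of $G$, it is not ample, and $F_\Gamma\neq\{0\}$. Since $\Gamma^\perp$ is a plane containing $\beta$, the face $F_\Gamma$ has dimension one or two.

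We first show that the faces of dimension one are orthogonal to $(E,\beta)$.

\begin{lemm}\label{lem:dim1}
Suppose that $F_\Gamma$ is a ray, generated by the extremal class $\gamma$. Then $E\cdot\gamma=0$. If $\gamma$ is divisorial with exceptional divisor $E'$, then also $E'\cdot\beta=0$.
\end{lemm}

\begin{proof}
Put $k=|P(\gamma)|$ and let $A$ be as above. If $\gamma$ is of fiber type, then $A^{n-k+1}\cdot L^{k-2}$ is a positive multiple of $\gamma$, and $E\cdot\gamma=0$ by \eqref{eq:polar}.

Otherwise $\gamma$ is divisorial, by $(\dag)$. Write $E=xE'+H$ with $x\in\Q$ and $H\in\gamma^\perp$. By \eqref{eq:noteffective}, $H\neq0$. By Lemma \ref{lem:trace}(2), the product of $E'$ with any $n-1$ classes of $\gamma^\perp$ vanishes. Hence
\[
E'\cdot H\cdot A^{n-2}=0\qquad\text{and}\qquad H\cdot A^{n-1}=E\cdot A^{n-1}=0.
\]
Theorem \ref{thm:hodge}, on the target of the contraction of $\gamma$, shows that $h=-H^2\cdot A^{n-2}$ is positive. Put $d=-(E')^2\cdot A^{n-2}$. Formula \eqref{eq:dual} with $D=E'$ reads
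\begin{equation}\label{eq:small}
-xd=(h+x^2d)\,(E'\cdot\beta).
\end{equation}
If $k\geq3$, then $d=0$ by Lemma \ref{lem:trace}(3), and so $E'\cdot\beta=0$. If $k=2$, then $E'\cdot\gamma=-1$ by $(\dag)$. Therefore $x=-E\cdot\gamma$ is an integer, and $d>0$ is the $A$-degree of the image of $E'$. Since $|x|\leq x^2$, formula \eqref{eq:small} gives $|E'\cdot\beta|<1$. This number is an integer, so again $E'\cdot\beta=0$.

In both cases $E'\in\beta^\perp$. The class $E'\cdot A^{n-k}\cdot L^{k-2}$ is a positive multiple of $\gamma$, so \eqref{eq:polar} gives $E\cdot\gamma=0$.
\end{proof}

The next two lemmas exclude the faces of dimension two.

\begin{lemm}\label{lem:signs}
Suppose that $F_\Gamma$ has dimension two and is generated by the extremal classes $\gamma_1$ and $\gamma_2$. Then $(E\cdot\gamma_1)(E\cdot\gamma_2)<0$.
\end{lemm}

\begin{proof}
Write $F=F_\Gamma$, let $\varphi:Y\to Z$ be its contraction, put $z=\dim Z$, and let $A$ be as above. The class $\beta$ lies in the span of $F$. Hence $F^\perp\subseteq\beta^\perp$, and $E$ does not vanish identically on $F$. Suppose that the lemma fails. Then one of the classes $\pm E$, which we call $D$, is non-negative on $F$. We distinguish three cases.

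\smallskip
\emph{Case 1: $z<n$.} By \eqref{eq:polar} we have $D\cdot A^z\cdot L^{n-z-1}=0$. So the restriction of $D$ to a general fiber of $\varphi$ is nef of degree zero, hence numerically trivial. Choose a curve in such a fiber that meets the open orbit. Its class lies in $F\cap D^\perp$ and is non-negative on every $D_i$. After renumbering, it follows that $\gamma_2$ is of fiber type, that $D\cdot\gamma_2=0$, and that $D\cdot\gamma_1>0$.

A general fiber of $\varphi$ therefore contains no curve of class $\gamma_1$. So $\gamma_1$ is divisorial, and its exceptional divisor $E_1$ is disjoint from a general fiber of $\varphi$. In particular $E_1\cdot\gamma_2=0$.

Factor $\varphi$ as $\chi\circ\psi$, where $\psi:Y\to Z_2$ is the projective bundle contracting $\gamma_2$. Then $E_1$ is the preimage of a prime divisor $\overline{E}_1\subseteq Z_2$. Every curve contracted by $\chi$ is the image of a curve with class in $F\setminus\R\gamma_2$. It is thus negative on $\overline{E}_1$, and contained in it. So $\chi$ is birational. It contracts $\overline{E}_1$, which is covered by images of curves of class $\gamma_1$. Hence $\dim\varphi(E_1)\leq z-2$. As $E_1\cdot\gamma_1<0$, we obtain a decomposition
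\begin{equation}\label{eq:decomposition}
D=H-B,\qquad H\in F^\perp,\quad B\text{ an effective $\Q$-divisor},\quad\dim\varphi(B)\leq z-2,
\end{equation}
in which $B$ is a positive multiple of $E_1$.

Such a decomposition is impossible. Indeed, \eqref{eq:polar} and the bound on $\dim\varphi(B)$ give
\begin{align*}
H\cdot A^{z-1}\cdot L^{n-z}&=D\cdot A^{z-1}\cdot L^{n-z}=0,\\
H^2\cdot A^{z-2}\cdot L^{n-z}&=D\cdot H\cdot A^{z-2}\cdot L^{n-z}=0.
\end{align*}
By the projection formula and Theorem \ref{thm:hodge} on $Z$, we get $H=0$. Then $-D=B$ is effective, contradicting \eqref{eq:noteffective}. Notice that this argument also applies when $z=n$.

\smallskip
In the two remaining cases $\varphi$ is birational. By $(\dag)$, both $\gamma_1$ and $\gamma_2$ are then divisorial. Their exceptional divisors $E_1$ and $E_2$ are contracted by $\varphi$.

\smallskip
\emph{Case 2: $z=n$ and $E_1\neq E_2$.} By the negativity lemma \cite[Lemma 3.39]{KM98}, a $\varphi$-exceptional $\Q$-divisor that is non-positive on $F$ is effective. In particular, no non-trivial combination of $E_1$ and $E_2$ vanishes on $F$. Since $\dim F=2$, we can write $D=H-B$ with $H\in F^\perp$ and $B$ a rational combination of $E_1$ and $E_2$. The same lemma shows that $B$ is effective. This is a decomposition \eqref{eq:decomposition}, which we have excluded.

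\smallskip
\emph{Case 3: $z=n$ and $E_1=E_2$.} Call this divisor $E'$ and put $s=\dim\varphi(E')$. Through each point of $E'$ there is a curve of class $\gamma_1$ and a curve of class $\gamma_2$. A general fiber of $E'\to\varphi(E')$ is smooth, so each of its components contains curves of both classes. In particular $s\leq n-3$.

If $E'\cdot\beta=0$, then $D\cdot E'\cdot A^s\cdot L^{n-s-2}=0$ by \eqref{eq:polar}. So $D$ is numerically trivial on such a fiber and vanishes on $F$, which is false.

Hence $E'\cdot\beta\neq0$. As $s\leq n-3$, we have $E\cdot E'\cdot A^{n-2}=0$, and \eqref{eq:dual} gives $E^2\cdot A^{n-2}=0$. Every curve contracted by $\varphi$ is negative on $E'$, so $\varphi$ maps $U=Y\setminus E'$ isomorphically onto $Z\setminus\varphi(E')$. Embed $Z$ by a multiple of $A$ and cut it with a general linear subspace of codimension $n-2$. This subspace avoids $\varphi(E')$, so we obtain a smooth projective surface $S\subseteq U$. Since
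\[
E\cdot A^{n-1}=E^2\cdot A^{n-2}=0,
\]
Theorem \ref{thm:hodge} shows that $E|_S$ is numerically trivial, and therefore zero in $\h^2(S,\Q)$. By Theorem \ref{thm:lefschetz}, the class $E$ restricts to zero in $\h^2(U,\Q)$. It is thus a multiple of $E'$, contradicting \eqref{eq:noteffective}.
\end{proof}

\begin{lemm}\label{lem:dim2}
For every facet $\Gamma$ of $G$, the face $F_\Gamma$ is a ray.
\end{lemm}

\begin{proof}
Suppose that $F_\Gamma$ is generated by two distinct extremal classes $\gamma_1$ and $\gamma_2$. Since $\beta$ lies in their span and $L\cdot\beta=0$, we may number them so that
\[
\beta=\lambda_1\gamma_1-\lambda_2\gamma_2,\qquad\lambda_1,\lambda_2>0.
\]
By Lemma \ref{lem:signs}, the integers $E\cdot\gamma_1$ and $E\cdot\gamma_2$ are non-zero and of opposite signs. Hence $1=|E\cdot\beta|\geq\lambda_1+\lambda_2$, and neither $\lambda_1$ nor $\lambda_2$ is an integer.

Put $P_1=P(\gamma_1)$ and $P_2=P(\gamma_2)$. These are distinct primitive collections, so neither contains the other. Let $i\in P_1\setminus P_2$. The number $D_i\cdot\beta=\lambda_1-\lambda_2(D_i\cdot\gamma_2)$ is an integer, so $D_i\cdot\gamma_2\neq0$. Therefore $\gamma_2$ is divisorial, $D_i$ is its exceptional divisor, and $P_1\setminus P_2=\{i\}$. In the same way $P_2\setminus P_1=\{j\}$, where $D_j$ is the exceptional divisor of $\gamma_1$. But then $P_2=(P_1\setminus\{i\})\cup\{j\}$ spans a cone by Theorem \ref{thm:reid}(1), which is absurd.
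\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For each facet $\Gamma$ of $G$, let $\gamma_\Gamma$ be the extremal class generating $F_\Gamma$ (Lemma \ref{lem:dim2}). It vanishes on $\Gamma$ and is positive on $L$. Hence
\[
G=\{\kappa\in\beta^\perp\;|\;\kappa\cdot\gamma_\Gamma\geq0\text{ for all }\Gamma\}.
\]
Put $b_i=D_i\cdot\beta$, $I_+=\{i\;|\;b_i>0\}$ and $I_-=\{i\;|\;b_i<0\}$. We claim that
\begin{equation}\label{eq:nef}
D_i+b_iE\ \text{ is nef for every } i\in I_+\cup I_-.
\end{equation}
Indeed, this class lies in $\beta^\perp$. By Lemma \ref{lem:dim1} we have $E\cdot\gamma_\Gamma=0$, and $D_i$ is not the exceptional divisor of $\gamma_\Gamma$ because $b_i\neq0$. Since $\gamma_\Gamma$ is not small, $(D_i+b_iE)\cdot\gamma_\Gamma=D_i\cdot\gamma_\Gamma\geq0$. So the class belongs to $G$, as claimed.

By \eqref{eq:noteffective}, there are extremal classes $\gamma_+$ and $\gamma_-$ with $E\cdot\gamma_+\leq-1$ and $E\cdot\gamma_-\geq1$. For $i\in I_+$, formulas \eqref{eq:leq1} and \eqref{eq:nef} give
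\[
1\geq D_i\cdot\gamma_+\geq-b_i(E\cdot\gamma_+)\geq b_i\geq1.
\]
Thus $b_i=1$ and $i\in P(\gamma_+)$. By Lemma \ref{lem:noncone} the set $I_+$ does not span a cone, so $I_+=P(\gamma_+)$ by minimality. The same argument with $\gamma_-$ shows that $b_i=-1$ for $i\in I_-$ and that $I_-=P(\gamma_-)$.

The relation defined by $\beta$ is therefore
\[
\sum_{i\in P(\gamma_+)}v_i=\sum_{i\in P(\gamma_-)}v_i.
\]
So the primitive relations of $\gamma_+$ and $\gamma_-$ have the same right-hand side, and $\beta=\gamma_+-\gamma_-$. This gives $E\cdot\beta\leq-2$, whereas $E\cdot\beta=-1$.
\end{proof}

All the walls of the nef cone are now visible in cohomology, and Theorem \ref{thm:nef} follows.

\begin{proof}[Proof of Theorem \ref{thm:nef}]
The varieties $X$ and $Y$ have the same dimension $n$. An ample class has positive top self-intersection, so $\Phi$ sends the class of a point to the class of a point. We use $\Phi$ to identify $\Pic(X)$ with $\Pic(Y)$. This also identifies the lattices of integral curve classes and the intersection numbers.

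Suppose that some class is ample on $Y$ and not on $X$. Joining it by a segment to a class that is ample on both, we find a class that is ample on $Y$ and lies on the boundary of $\Nef(X)$. So there is an extremal class $\beta$ of $X$ such that $\beta^\perp$ contains a class $L$ that is ample on $Y$. We may take $L$ to be integral. By $(\dag)$ there are three possibilities.
\begin{itemize}
\item[(a)] The class $\beta$ is of fiber type. Then $L^n=0$ by Lemma \ref{lem:trace}(1), which is impossible on $Y$.
\item[(b)] It is divisorial with exceptional divisor $E$, and $|P(\beta)|\geq3$. Then $E\neq0$ and $E\cdot L^{n-1}=E^2\cdot L^{n-2}=0$ by Lemma \ref{lem:trace}. This contradicts Theorem \ref{thm:hodge} on $Y$.
\item[(c)] It is divisorial with exceptional divisor $E$, and $|P(\beta)|=2$. Then $E\cdot\beta=-1$ by $(\dag)$, so $(E,\beta)$ is a numerical blow-down on $Y$ by Lemma \ref{lem:trace}(2). This contradicts Proposition \ref{prop:key}.
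\end{itemize}
Hence every ample class of $Y$ is ample on $X$. By symmetry, $\Nef(X)=\Nef(Y)$.

In particular $X$ and $Y$ have the same extremal classes. By Lemma \ref{lem:trace}(1), such a class is of fiber type on $X$ if and only if it is so on $Y$. Otherwise it is divisorial on both, and its two exceptional divisors have proportional classes by Lemma \ref{lem:trace}(2). The ratio is positive, because both have positive degree with respect to a common ample class.
\end{proof}

\section{The volume function and the fan}\label{section:volume}

In this section we prove Theorem \ref{thm:main}. Let $\Ex(X)\subseteq\N^1(X)$ be the convex cone generated by the exceptional divisors of the divisorial extremal rays of $X$. Our first lemma is a toric form of the Zariski decomposition on a Mori dream space (compare \cite{HK00}).

\begin{lemm}\label{lem:zariski}
Let $X$ be a smooth projective toric variety with no small extremal contraction. Then, for every $\kappa\in\N^1(X)$,
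\[
\vol_X(\kappa)=\sup\{N^n\;|\;N\in\Nef(X),\ \kappa-N\in\Ex(X)\},
\]
where the supremum of the empty set is $0$.
\end{lemm}

\begin{proof}
Adding an effective invariant divisor can only enlarge the polytope, so the left-hand side is at least the right-hand side. For the converse, represent $\kappa$ by $D=\sum d_iD_i$. We may suppose that $\Pi_D\neq\emptyset$. Put
\[
d_i'=-\min_{\Pi_D}\langle\,\cdot\,,v_i\rangle\leq d_i\qquad\text{and}\qquad N=\sum d_i'D_i,
\]
so that $\Pi_N=\Pi_D$.

For each $j$, choose $u\in\Pi_D$ at which $\langle\,\cdot\,,v_j\rangle$ is minimal. Then $N$ is equivalent to the effective divisor $\sum(d_i'+\langle u,v_i\rangle)D_i$, which does not involve $D_j$. An extremal class is negative on at most one $D_j$, so $N$ is non-negative on it. Hence $N$ is nef, and $\vol_X(\kappa)=N^n$.

Let $D_i$ be a divisor that is not the exceptional divisor of any extremal ray. Then $D_i$ is nef, and so is $N'=N+(d_i-d_i')D_i$. Since $\Pi_N\subseteq\Pi_{N'}\subseteq\Pi_D$, the nef divisors $N$ and $N'$ have the same polytope, and therefore the same coefficients. Thus $d_i=d_i'$. This proves that $\kappa-N\in\Ex(X)$.
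\end{proof}

The second lemma is the classical formula for the Laplace transform of a multivariate spline (see for instance \cite{DP06}).

\begin{lemm}\label{lem:laplace}
Let $X$ be a smooth projective toric variety, and let $d\kappa$ be the Lebesgue measure on $\N^1(X)$ normalized by the lattice $\Pic(X)$. If $\gamma\in\N_1(X)$ satisfies $D_i\cdot\gamma>0$ for all $i$, then
\[
\int_{\N^1(X)}e^{-\kappa\cdot\gamma}\vol_X(\kappa)\,d\kappa=\frac{n!}{\prod_{i=1}^m(D_i\cdot\gamma)}.
\]
\end{lemm}

\begin{proof}
The fiber of the map $\R_{\geq0}^m\to\N^1(X)$, $t\mapsto\sum t_iD_i$, over the class of $D=\sum d_iD_i$ is the image of $\Pi_D$ under $u\mapsto(d_i+\langle u,v_i\rangle)_i$. The sequence \eqref{eq:sequence} splits over $\Z$, so the three lattice measures are compatible. By Fubini's theorem the left-hand side equals
\[
n!\int_{\R_{\geq0}^m}e^{-\sum t_i(D_i\cdot\gamma)}\,dt,
\]
which is the right-hand side.
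\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the identifications made in the proof of Theorem \ref{thm:nef}. That theorem gives $\Nef(X)=\Nef(Y)$ and $\Ex(X)=\Ex(Y)$. By Lemma \ref{lem:zariski}, the functions $\vol_X$ and $\vol_Y$ are equal.

Let $D_1,\ldots,D_m$ and $D_1',\ldots,D_m'$ be the classes of the invariant prime divisors of $X$ and of $Y$. The two lists have the same length by \eqref{eq:sequence}. The set of $\gamma\in\N_1(X)$ that are positive on all these classes is open. It is non-empty, since it contains $L^{n-1}$ for any ample $L$. Lemma \ref{lem:laplace} now yields an identity of polynomial functions on $\N_1(X)$:
\[
\prod_{i=1}^m(D_i\cdot\gamma)=\prod_{i=1}^m(D_i'\cdot\gamma).
\]
By unique factorization we can renumber the divisors so that $D_i'=\mu_iD_i$ for real numbers $\mu_i$. These are positive, as one sees by evaluating at $L^{n-1}$.

Each $D_i$ is positive on $L^{n-1}\in\NE(X)$, hence on some extremal class. By \eqref{eq:leq1} its value there is $1$, so $D_i$ is a primitive vector of $\Pic(X)$. The same holds for $D_i'$. Therefore $\mu_i=1$, that is, $\Phi(D_i)=D_i'$ for all $i$.

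The two surjections $\Z^m\to\Pic$ in \eqref{eq:sequence} thus have the same kernel. Dualizing, we obtain an isomorphism between the lattices of one-parameter subgroups of $Y$ and of $X$ that matches the primitive generators of the rays. Moreover, $\prod_{i\in I}D_i\neq0$ if and only if $\prod_{i\in I}D_i'\neq0$, so this isomorphism matches the cones as well. It defines a toric isomorphism $f:Y\to X$ with $f^*D_i=D_i'$. Since the $D_i$ generate $\h^*(X,\Z)$, we have $f^*=\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Every extremal ray of a Fano variety is $K$-negative, so $X$ and $Y$ satisfy $(\dag)$. The classes $c_1(X)$ and $c_1(Y)$ are ample, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Examples and remarks}\label{section:examples}

By Theorem \ref{thm:reid}, a variety has no small contraction as soon as each of its primitive relations involves at most one ray on the right-hand side. This makes it easy to produce examples.

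\begin{exem}
Let $w_1,\ldots,w_6\in\Z^2$ generate the rays of the fan of the del Pezzo surface of degree six. For $1\leq j\leq r$, choose integers $k_j\geq1$ and $0\leq a_j\leq k_j$, and an index $l_j\in\{1,\ldots,6\}$. Let $X$ be the toric bundle over $\PP^{k_1}\times\cdots\times\PP^{k_r}$, with this surface as fiber, whose remaining ray generators $x_{j,i}$ satisfy
\[
x_{j,0}+\cdots+x_{j,k_j}=a_jw_{l_j}\qquad(1\leq j\leq r).
\]
Its primitive relations are these and the nine relations of the fiber. All of them have positive anticanonical degree and at most one ray on the right. So $X$ is a toric Fano variety without small contractions, of dimension $n=2+\sum k_j$ and Picard number $r+4$. It is not a tower of projective bundles. As soon as $\sum k_j\geq3$, it belongs to none of the classes of Theorem \ref{thm:known}.
\end{exem}

We next check that both halves of $(\dag)$ are needed in Theorem \ref{thm:main}.

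\begin{exem}
For $c=(c_1,\ldots,c_k)\in\Z_{\geq0}^k$ with $c_k=0$, let $X_c$ be the $\PP^{k-1}$-bundle over $\PP^1$ with primitive relations
\[
y_1+\cdots+y_k=0\qquad\text{and}\qquad x+x'=\sum c_iy_i.
\]
Putting $|c|=\sum c_i$, we have
\[
\h^*(X_c,\Z)=\Z[t,h]/(t^2,\ h^k-|c|\,h^{k-1}t),
\]
and $\Nef(X_c)$ is generated by $t$ and $h$. If $|c'|=|c|+k$, then $t\mapsto t$, $h\mapsto h-t$ is an isomorphism from the ring of $X_c$ to the ring of $X_{c'}$. It sends the ample class $h+2t$ to the ample class $h+t$.
\begin{enumerate}
\item The surface $X_{(0,0)}=\PP^1\times\PP^1$ satisfies $(\dag)$. The surface $X_{(2,0)}=\mathbb{F}_2$ has no small contraction, but it violates the second half of $(\dag)$.
\item The threefold $X_{(1,0,0)}$ is the blow-up of $\PP^3$ along a line, and satisfies $(\dag)$. The threefold $X_{(2,2,0)}$ has no divisorial ray, but it has a small contraction.
\end{enumerate}
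In each case the two varieties are not isomorphic. The second one is not Fano, so these examples say nothing against Conjecture \ref{conj}.
\end{exem}

\begin{rema}
Two obstacles separate our argument from the full conjecture. The first is formed by the small rays with $|P|=|Q|+1$ and all $a_j=1$ in \eqref{eq:relation}. They are the analogues in higher codimension of the rays treated in \S\ref{section:fibers}, and we have no counterpart of Proposition \ref{prop:key} for them. The second is that Lemma \ref{lem:zariski} fails in the presence of flips: one would also have to recover the intersection forms of all the small $\Q$-factorial modifications of $X$.
\end{rema}

\end{document}
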